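\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\ns}{\nabla_{\!\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Hardy-Leray inequality via spherical moments]
{Sharp Hardy-Leray inequality for solenoidal fields\\ via two spherical moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamamoto's theorem on the best constant in the weighted
Hardy-Leray inequality for solenoidal vector fields on $\R^N$. The divergence
theorem links the spherical mean of such a field to one of its second moments.
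Once these two moments are split off, the difference between the two sides of
the inequality becomes a sum of nonnegative terms, from which the constant and
its non-attainability can be read off. No poloidal-toroidal decomposition,
Fourier transform or density argument is needed.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Hardy-Leray inequality for vector fields that
are solenoidal, that is, divergence-free. Its best constant is known, and our aim
is to obtain it from one elementary identity.

\subsection{Notation and definitions}
Let $\gamma$ be a real number and, except in Remark~\ref{rem:2D}, let $N\ge3$.
Bold letters stand for vectors in $\R^N$. Derivatives act on each Cartesian
component, so that $|\nabla\bm u|^2=\sum_{j,k}(\partial u_j/\partial x_k)^2$.
We write $\mathcal D_\gamma(\R^N)$ for the space of smooth fields
$\bm u:\R^N\to\R^N$ with
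\[
 \int_{\R^N}\Big(|\nabla\bm u|^2+\frac{|\bm u|^2}{|\bm x|^2}\Big)|\bm x|^{2\gamma}dx<\infty .
\]
The following abbreviations are used throughout:
\begin{equation}\label{param}
 n=N-1,\qquad \lambda=\gamma-\tfrac N2,\qquad
 \beta=\gamma+\tfrac{N-2}{2}=\lambda+n,\qquad \mu=\lambda^2+n .
\end{equation}

\subsection{Earlier results and motivation}
For unconstrained fields, the inequality
\[
 \int_{\R^N}|\nabla\bm u|^2|\bm x|^{2\gamma}dx
 \ge C\int_{\R^N}\frac{|\bm u|^2}{|\bm x|^2}|\bm x|^{2\gamma}dx
\]
has the best constant $C=\beta^2$; it goes back to Hardy \cite{Hardy} and Leray
\cite{Leray}. Costin and Maz'ya \cite{CM} found that axisymmetric solenoidal
fields satisfy it with the improved constant
\begin{equation}\label{CM_orig}
 \beta^2+\min\Big\{n,\ 2+\min_{\tau\ge0}\Big(\tau+\frac{4n(\gamma-1)}{\tau+\mu}\Big)\Big\}.
\end{equation}
Hamamoto \cite{H_const} showed that this number equals
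\begin{equation}\label{CM_const}
 C_{N,\gamma}:=
 \begin{cases}
  \big(\gamma+\frac{N-2}{2}\big)^2+N-1 & (\gamma\in I_N),\\[0.6em]
  \big(\gamma+\frac{N-2}{2}\big)^2\,
  \dfrac{(\gamma-\frac N2)^2+N+1}{(\gamma-\frac N2)^2+N-1} & (\gamma\notin I_N),
 \end{cases}
\end{equation}
where
\[
 I_N=\Big(\frac N2-\frac{N-1}{\sqrt{N+1}+2},\ \frac N2+\frac{N-1}{\sqrt{N+1}-2}\Big),
\]
the right endpoint being $\infty$ when $N=3$. The symmetry assumption was relaxed
for $N=3$ by Hamamoto and Takahashi \cite{HT}. Hamamoto then removed it, first for
$N=3$ \cite{H_3D} and later in all dimensions \cite{H}.

The proof in \cite{H} starts from the poloidal-toroidal decomposition of Backus
\cite{Backus} and Weck \cite{Weck}, applied after an approximation by compactly
supported solenoidal fields. The poloidal potential is expanded in spherical
harmonics and Fourier transformed in $\log|\bm x|$, and a rational function of
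the degree and the frequency is minimized. Two lemmas from \cite{H_const} are then
used to compare the poloidal and toroidal constants and to exclude equality. We
know of no other method for general $N$. The same decomposition also underlies the
recent simplified proof of the solenoidal uncertainty principle by Do, Duong, Lam,
Lu and Nguyen \cite{DDLLN}.

\subsection{Main result}
We reprove the main theorem of \cite{H} in full.

\begin{theorem}[Hamamoto]\label{thm}
Every solenoidal field $\bm u\in\mathcal D_\gamma(\R^N)$ satisfies
\begin{equation}\label{HL}
 \int_{\R^N}|\nabla\bm u|^2|\bm x|^{2\gamma}dx
 \ge C_{N,\gamma}\int_{\R^N}\frac{|\bm u|^2}{|\bm x|^2}|\bm x|^{2\gamma}dx .
\end{equation}
The constant $C_{N,\gamma}$ of \eqref{CM_const} is the best possible, and
$\bm u\equiv\bm0$ is the only field for which equality holds.
\end{theorem}

\subsection{An overview of the proof}
A field with mean zero on every sphere about the origin satisfies the inequality
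with the constant $\beta^2+n$, by the Poincar\'e inequality on $\Sph$. So only the
spherical mean has to be controlled. For a solenoidal field, the identity
$\dv(x_j\bm u)=u_j$ ties this mean to one second moment. We project out these two
moments and compute their contribution exactly. The rest of the field needs no
further decomposition, and its divergence is never used.

Several ingredients are borrowed. The change of variables in
Section~\ref{sec:calc} is that of \cite{CM,H}; see also \cite{BV}. The spherical
Poincar\'e inequality is applied to the swirl in \cite{CM} and to the toroidal part
in \cite{H}, and the two families of test fields in \S\ref{subsec:opt} are
essentially those of these papers. The identity $\dv(x_j\bm u)=u_j$ is classical,
and is familiar from the multipole expansion in magnetostatics. The new step is the
splitting in Section~\ref{sec:mom}, which leads to the identity \eqref{key}.

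Section~\ref{sec:calc} transfers the problem to the cylinder $\R\times\Sph$,
Section~\ref{sec:mom} treats the two moments, and Section~\ref{sec:main} proves
Theorem~\ref{thm}.

\section{Standard calculus on $\R\times\Sph$}\label{sec:calc}
Write $\bm x=r\bm\sigma$ with $r=e^t$ and $\bm\sigma\in\Sph$. A prime denotes
$\partial_t=r\partial_r$, while $\ns$ and $\triangle_\sigma$ are the gradient and
the Laplacian of $\Sph$. Let $\omega$ be the area of $\Sph$ and $\av{\,\cdot\,}$
the mean value over $\Sph$. For a function $f$ of $(t,\bm\sigma)$, or of $t$
alone, put
\[
 \|f\|^2=\int_\R\av{|f|^2}\,dt .
\]
We quote only two facts, both textbook material on spherical harmonics (see e.g.\
\cite[Chapter III, \S3]{Stein}). First, a homogeneous harmonic polynomial of degree
$k$ restricts to an eigenfunction of $-\triangle_\sigma$ with eigenvalue
$k(k+N-2)$. Second, smooth functions on $\Sph$ satisfy the Poincar\'e inequality
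\begin{equation}\label{Poincare}
 \av{|\ns f|^2}\ge n\av{|f|^2}\qquad\text{whenever }\av f=0 .
\end{equation}

If $\bm f$ is smooth and $\|\bm f\|,\|\bm f'\|<\infty$, then
\begin{equation}\label{square}
 \|\bm f'+\kappa\bm f\|^2=\|\bm f'\|^2+\kappa^2\|\bm f\|^2\qquad(\kappa\in\R).
\end{equation}
Indeed, $g=\av{|\bm f|^2}$ and $g'=2\av{\bm f\cdot\bm f'}$ are integrable on $\R$.
Hence $g(\pm\infty)=0$, and the cross term $\kappa\int_\R g'\,dt$ vanishes.

\begin{lemma}\label{lem:cyl}
For $\bm u\in\mathcal D_\gamma(\R^N)$, let
$\bm v(t,\bm\sigma)=e^{\beta t}\bm u(e^t\bm\sigma)$. Then $\|\bm v\|$,
$\|\bm v'\|$ and $\|\ns\bm v\|$ are finite, and
\begin{align*}
 \int_{\R^N}|\bm u|^2|\bm x|^{2\gamma-2}dx&=\omega\|\bm v\|^2,\\
 \int_{\R^N}|\nabla\bm u|^2|\bm x|^{2\gamma}dx
 &=\omega\big(\beta^2\|\bm v\|^2+\|\bm v'\|^2+\|\ns\bm v\|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
We have $r^2|\nabla\bm u|^2=r^{-2\beta}(|\bm v'-\beta\bm v|^2+|\ns\bm v|^2)$ and
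$2\beta=2\gamma+N-2$. In polar coordinates the two integrals are therefore
$\omega\|\bm v\|^2$ and $\omega(\|\bm v'-\beta\bm v\|^2+\|\ns\bm v\|^2)$.
This gives the finiteness, and \eqref{square} completes the proof.
\end{proof}

\section{Two spherical moments}\label{sec:mom}
In this section $\bm u\in\mathcal D_\gamma(\R^N)$, and $\bm v$ is as in
Lemma~\ref{lem:cyl}.

\subsection{Orthogonal splitting of general fields}
Consider the symmetric matrix
\[
 Y(\bm\sigma)=(N\sigma_i\sigma_j-\delta_{ij})_{i,j},\qquad\text{that is,}\qquad
 Y\bm\xi=N(\bm\sigma\cdot\bm\xi)\bm\sigma-\bm\xi .
\]
Its entries are the restrictions of the harmonic polynomials
$Nx_ix_j-\delta_{ij}|\bm x|^2$, and $Y^2=(N-2)Y+nI$. Consequently
\begin{equation}\label{Y}
 -\triangle_\sigma Y=2NY,\qquad \av Y=0,\qquad \av{Y^2}=nI .
\end{equation}
Define the moments $\bm p(t),\bm q(t)$ and the remainder $\bm w(t,\bm\sigma)$ by
\begin{equation}\label{split}
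 \bm p=\av{\bm v},\qquad \bm q=\av{Y\bm v},\qquad
 \bm v=\bm p+\tfrac1nY\bm q+\bm w .
\end{equation}

\begin{lemma}\label{lem:split}
We have $\av{\bm w}=\bm0$ and
\begin{align*}
 \|\bm v\|^2&=\|\bm p\|^2+\tfrac1n\|\bm q\|^2+\|\bm w\|^2,\\
 \|\bm v'\|^2&=\|\bm p'\|^2+\tfrac1n\|\bm q'\|^2+\|\bm w'\|^2,\\
 \|\ns\bm v\|^2&=\tfrac{2N}{n}\|\bm q\|^2+\|\ns\bm w\|^2 .
\end{align*}
In particular, all the norms on the right are finite.
\end{lemma}

\begin{proof}
By \eqref{Y} we have $\av{\bm w}=\av{Y\bm w}=\bm0$ and
$\av{|Y\bm q|^2}=n|\bm q|^2$. So the three terms of $\bm v$ in \eqref{split} are
orthogonal in $L^2(\Sph)$ for each $t$, and the first formula follows. The same
argument applied to $\bm v'$ gives the second. For the third, integration by parts
on $\Sph$ yields
\[
 \av{\ns(Y\bm q)\cdot\ns\bm w}=2N\av{Y\bm q\cdot\bm w}=0,\qquad
 \av{|\ns(Y\bm q)|^2}=2Nn|\bm q|^2 .\qedhere
\]
\end{proof}

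\subsection{Moments of solenoidal fields}
When $\dv\bm u=0$, both moments are determined by the single function
\begin{equation}\label{a}
 \bm a(t):=\av{(\bm\sigma\cdot\bm v)\bm\sigma}=\tfrac1N(\bm p+\bm q).
\end{equation}

\begin{lemma}\label{lem:mom}
If $\bm u$ is solenoidal, then
\begin{equation}\label{pq}
 \bm p=\bm a'+(N-\beta)\bm a,\qquad \bm q=\beta\bm a-\bm a' .
\end{equation}
\end{lemma}

\begin{proof}
Since $u_j=\dv(x_j\bm u)$, the divergence theorem gives
\[
 \int_{|\bm x|<e^t}\bm u\,dx=\int_{|\bm x|=e^t}(\bm\sigma\cdot\bm u)\,\bm x\,dS
 =\omega e^{(N-\beta)t}\bm a(t).
\]
The $t$-derivative of the left-hand side is $\omega e^{(N-\beta)t}\bm p(t)$. This
proves the formula for $\bm p$, and $\bm q=N\bm a-\bm p$ gives the other.
\end{proof}

\begin{prop}\label{prop}
If $\bm u$ is solenoidal, then
\begin{equation}\label{three}
\begin{aligned}
 \|\bm v\|^2&=\tfrac Nn\big(\|\bm a'\|^2+\mu\|\bm a\|^2\big)+\|\bm w\|^2,\\
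 \|\bm v'\|^2&=\tfrac Nn\big(\|\bm a''\|^2+\mu\|\bm a'\|^2\big)+\|\bm w'\|^2,\\
 \|\ns\bm v\|^2&=\tfrac{2N}n\big(\|\bm a'\|^2+\beta^2\|\bm a\|^2\big)+\|\ns\bm w\|^2 .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{a} and Lemma~\ref{lem:split}, the functions $\bm a$, $\bm a'$ and
$\bm a''=\beta\bm a'-\bm q'$ are square integrable. Thus \eqref{square} and
\eqref{pq} give
\[
 \|\bm p\|^2=\|\bm a'\|^2+(N-\beta)^2\|\bm a\|^2,\qquad
 \|\bm q\|^2=\|\bm a'\|^2+\beta^2\|\bm a\|^2,
\]
and likewise with $\bm p',\bm q',\bm a'$ in place of $\bm p,\bm q,\bm a$. Insert
these in Lemma~\ref{lem:split} and use
\[
 n(N-\beta)^2+\beta^2=n(1-\lambda)^2+(n+\lambda)^2=N\mu .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Reduction to the cylinder}
Put
\[
 K=\min\Big\{n,\ \frac{2\beta^2}{\mu}\Big\}.
\]
The two lines of \eqref{CM_const} are $\beta^2+n$ and $\beta^2+2\beta^2/\mu$.
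Moreover,
\begin{equation}\label{factor}
 2\beta^2-n\mu=\big(n+(\sqrt{N+1}+2)\lambda\big)\big(n-(\sqrt{N+1}-2)\lambda\big),
\end{equation}
which is positive exactly when $\gamma\in I_N$. Hence $C_{N,\gamma}=\beta^2+K$.
By Lemma~\ref{lem:cyl}, the left-hand side of \eqref{HL} minus the right-hand side
equals $\omega Q$, where
\[
 Q:=\|\bm v'\|^2+\|\ns\bm v\|^2-K\|\bm v\|^2 .
\]

\subsection{Evaluation of $Q$}
Let $\bm u\in\mathcal D_\gamma(\R^N)$ be solenoidal. Proposition~\ref{prop} gives
\begin{equation}\label{key}
\begin{aligned}
 Q&=\frac Nn\Big(\|\bm a''\|^2+(\mu+2-K)\|\bm a'\|^2+(2\beta^2-K\mu)\|\bm a\|^2\Big)\\
 &\quad+\|\bm w'\|^2+\Big(\|\ns\bm w\|^2-K\|\bm w\|^2\Big).
\end{aligned}
\end{equation}
Every term is nonnegative. Indeed, $K\le n\le\mu$ gives $\mu+2-K\ge2$, and
$2\beta^2-K\mu\ge0$ by the definition of $K$. The last bracket is nonnegative by
\eqref{Poincare}, because $\av{\bm w}=\bm0$ and $K\le n$. This proves \eqref{HL}.

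\subsection{Optimality of $C_{N,\gamma}$}\label{subsec:opt}
It suffices to find two sequences of solenoidal fields in
$C_c^\infty(\R^N\setminus\{\bm0\})^N$ along which the quotient
\[
 E=\frac{\|\bm v'\|^2+\|\ns\bm v\|^2}{\|\bm v\|^2}
\]
tends to $n$ and to $2\beta^2/\mu$, respectively. Fix a nonzero
$\zeta\in C_c^\infty(\R)$ and put $\zeta_k(t)=\zeta(t/k)$. Then
$\|\zeta_k'\|/\|\zeta_k\|$ and $\|\zeta_k''\|/\|\zeta_k\|$ tend to $0$ as
$k\to\infty$.

First take $\bm v=\zeta_k(t)(-\sigma_2,\sigma_1,0,\dots,0)$. The field
$\bm u=r^{-\beta}\bm v$ is a radial function times $(-x_2,x_1,0,\dots,0)$, so it is
solenoidal. Since $-\triangle_\sigma\bm v=n\bm v$, we get
$E=n+\|\zeta_k'\|^2/\|\zeta_k\|^2\to n$.

Next let $\bm b=(\zeta_k,0,\dots,0)$ and, as \eqref{split} and \eqref{pq} suggest,
take
\[
 \bm v=\bm b'+(N-\beta)\bm b+\tfrac1nY(\beta\bm b-\bm b').
\]
By \eqref{Y}, this field has $\bm w=\bm0$ and $\bm a=\bm b$. In terms of the field
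$\bm A=r^{-\beta}\bm b$, which depends only on $r$, we have
\[
 \bm u=r^{-\beta}\bm v=N\bm A+\bm A'-\tfrac1nY\bm A'
 =\tfrac Nn\big(n\bm A+\bm A'-(\bm\sigma\cdot\bm A')\bm\sigma\big).
\]
Since $(\bm x\cdot\nabla)\bm A=\bm A'$ and $r\dv\bm A=\bm\sigma\cdot\bm A'$, this
says that
\[
 u_i=\frac Nn\sum_{j=1}^N\frac{\partial}{\partial x_j}(x_jA_i-x_iA_j),
\]
so $\dv\bm u=0$ by antisymmetry. Proposition~\ref{prop} now gives
\[
 E=\frac{\|\zeta_k''\|^2+(\mu+2)\|\zeta_k'\|^2+2\beta^2\|\zeta_k\|^2}
        {\|\zeta_k'\|^2+\mu\|\zeta_k\|^2}\longrightarrow\frac{2\beta^2}{\mu}.
\]

\subsection{Non-attainability of $C_{N,\gamma}$}
Suppose that equality holds in \eqref{HL}, so that $Q=0$. Then \eqref{key} forces
$\bm a'=\bm0$ and $\bm w'=\bm0$. As $\bm a$ and $\bm w$ are square integrable and
independent of $t$, both vanish. By \eqref{three} we get $\|\bm v\|=0$, that is,
$\bm u\equiv\bm0$. This completes the proof of Theorem~\ref{thm}.\qed

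\medskip
We close with three by-products, none of which was used above.

\begin{remark}
Since $n\ge2$, we have $\mu+2-K\ge\lambda^2+2\ge2\mu/n$. Comparing \eqref{key}
with the second line of \eqref{three} gives $Q\ge\frac2n\|\bm v'\|^2$. Thus, for
every $\gamma$, the term
\[
 \frac{2}{N-1}\int_{\R^N}\big|(\bm x\cdot\nabla)(|\bm x|^{\beta}\bm u)\big|^2|\bm x|^{-N}dx
\]
may be added to the right-hand side of \eqref{HL}. A remainder of this form, with a
coefficient depending on $\gamma$, is obtained in \cite{H} for $\gamma\notin I_N$.
\end{remark}

\begin{remark}
The equality of \eqref{CM_orig} and \eqref{CM_const}, due to \cite{H_const}, follows
from the signs of the coefficients in \eqref{key}. Because
$2n(\gamma-1)=\beta^2-\mu$, we have for $\tau\ge0$
\[
 2+\tau+\frac{4n(\gamma-1)}{\tau+\mu}
 =K+\frac{\tau^2+(\mu+2-K)\tau+2\beta^2-K\mu}{\tau+\mu}\ge K,
\]
and the left-hand side equals $2\beta^2/\mu$ at $\tau=0$. So \eqref{CM_orig} equals
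$\beta^2+K$.
\end{remark}

\begin{remark}\label{rem:2D}
The proof also applies to $N=2$, with the constant $\beta^2+K$. In that case
\eqref{factor} equals $(\gamma+1)^2-3$. The best constant is therefore
$\gamma^2+1$ for $|\gamma+1|\ge\sqrt3$ and
$\gamma^2\frac{(\gamma-1)^2+3}{(\gamma-1)^2+1}$ otherwise, in agreement with
\cite[Theorem 2]{CM}.
\end{remark}

\end{document}
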